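\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pt}{pt}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\wti}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Determinants and concordance of knots in 3--manifolds}
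\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friedl, Nagel, Orson and Powell proved that a free homotopy class in a closed oriented $3$--manifold $Y$ contains infinitely many knots, up to topological concordance and local knotting, in two principal cases: when its homology class is twice a primitive class of infinite order, and when it is trivial and $Y\neq S^3$. We give short proofs of both theorems. For the first, we replace twisted Reidemeister torsion by the order of the torsion in the first homology of a branched cover, taken modulo squares. The argument extends to every class that vanishes in $H_1(Y;\Z/2)$, provided $\pi_1(Y)$ has a finite quotient of even order. For the second, we use linking numbers in the universal cover.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about knots in a closed, connected, oriented $3$--manifold $Y$. Knots and links are oriented, all embeddings are locally flat, and $I=[0,1]$. A \emph{concordance} between links $L_0$ and $L_1$ is a disjoint union of annuli, properly embedded in $Y\times I$, which join the components of $L_0\times\{0\}$ to those of $L_1\times\{1\}$. Concordant knots represent the same free homotopy class $x\in[S^1,Y]$. We write $[x]\in H_1(Y;\Z)$ for the associated homology class.

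\subsection{Almost-concordance}

\emph{Local knotting} replaces a knot $K\subset Y$ by its connected sum $K\# J$ with a knot $J\subset S^3$. The equivalence relation generated by concordance and local knotting is called \emph{almost-concordance}~\cite{Cel}. It is conjectured that when $Y\neq S^3$, every class $x$ without an embedded dual sphere contains infinitely many almost-concordance classes; see \cite{Cel,FNOP}, and \cite{Ste} for this formulation.

Friedl, Nagel, Orson and Powell proved two main theorems in this direction. The first, \cite[Theorem~1.4]{FNOP}, is the last sentence of the following statement.

\begin{theorem}\label{thm:even}
Suppose that $H^1(Y;\Z/2)\neq 0$ and that $x\in[S^1,Y]$ is trivial in $H_1(Y;\Z/2)$. Then $x$ contains infinitely many almost-concordance classes. In particular this holds if $[x]=2u$ for a primitive class $u\in H_1(Y;\Z)$ of infinite order.
\end{theorem}

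The idea of our proof is as follows. A concordance in $S^3$ preserves the determinant of a knot modulo squares. Local knotting multiplies the determinant by $\det J$, so it can change this invariant. But if we first lift the knot to a double cover of $Y$, then each local knot is tied twice, and the factor becomes a square. So the determinant of the lifted link, suitably defined, is an almost-concordance invariant modulo squares. A single rational tangle replacement multiplies it by $|a^2-64|$, where $a$ is any odd integer we like.

The second main theorem is \cite[Theorem~1.6]{FNOP}.

\begin{theorem}\label{thm:null}
If $Y\neq S^3$, then the null-homotopic class contains infinitely many almost-concordance classes.
\end{theorem}

Theorem~\ref{thm:even} is proved in Sections~\ref{sec:prelim}--\ref{sec:tangles}. Theorem~\ref{thm:null} is proved in Section~\ref{sec:null}, which depends only on Section~\ref{sec:prelim}. No result of \cite{FNOP} is used. Beyond textbook topology, we need only the existence of normal bundles for locally flat surfaces in $4$--manifolds and, for Theorem~\ref{thm:null}, the Poincar\'e conjecture. In Section~\ref{sec:higher} we observe that the proof of Theorem~\ref{thm:even} also settles the conjecture for integral homology spheres.

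\subsection{Almost-concordance and earlier invariants}

The only earlier proof we know of the case $[x]=2u$ is the original one \cite[\S\S3--6]{FNOP}; see \cite{Ste} for a list of the known cases of the conjecture. That proof sets up self-dual twisted Reidemeister torsion, together with its concordance invariance and a gluing formula. It then computes the two-variable Alexander polynomials of a family of satellite patterns, and shows that certain specialisations are irreducible. We need none of these steps, but our invariant is an integer analogue of theirs. From \cite{FNOP} we take the ideas of running over all characters of order two that are non-trivial on the meridian, and of recording the parity of the exponent of a prime. Covering links are used for almost-concordance in \cite{FNOP,NOPP}. The square condition goes back to Hantzsche \cite{Han} and Fox--Milnor \cite{FM}, its proof by branched covers is as in Casson--Gordon \cite{CG}, and the passage from tangle replacement to Dehn surgery is the Montesinos trick \cite{Mon}.

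In \cite{FNOP}, Theorem~\ref{thm:null} is proved using finite covers, which exist by residual finiteness. Yildiz \cite{Yil} gave a short proof using Schneiderman's invariant \cite{Sch}. That invariant is Wall's self-intersection number of an immersed disc, and it is well-defined because $\pi_2(Y)$ is generated by disjoint embedded spheres. Here our simplification is more modest. We use the same knots and essentially the same numbers, but define them as linking numbers in the universal cover. This removes the need for immersed surfaces, for facts about $\pi_2(Y)$, and for residual finiteness. Such linking numbers were used for spherical space forms in \cite[Proposition~7.1]{FNOP}, and for $S^1\times S^2$ in \cite[\S2]{DNPR}.

The paper \cite{FNOP} also contains the concordance light bulb theorem, for which elementary proofs are already known \cite{Yil,DNPR}. We recall a short argument at the end of Section~\ref{sec:higher}.

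\subsection{Further questions}

Theorem~\ref{thm:even} covers $[x]=nu$ for all even $n$ when $u$ has infinite order. The same conclusion is expected in \cite{FNOP} for odd $n\geq 3$ when $u$ is also primitive, but then the required double branched cover of $Y$ does not exist.

\begin{question}
Is there an equally elementary argument for odd $n\geq 3$?
\end{question}

\section{Concordances and linking numbers}\label{sec:prelim}

In this section $Z$ is a connected, oriented $3$--manifold without boundary, which need not be compact. A locally flat proper surface in a $4$--manifold has a normal bundle \cite[\S9.3]{FQ}. Hence a concordance $A\subset Z\times I$ from $L_0$ to $L_1$ has a closed tubular neighbourhood $\nu A\cong L_0\times D^2\times I$, which restricts to tubular neighbourhoods $\nu L_i$ at the two ends. Write $E$ and $E_i$ for the exteriors of $A$ and $L_i$.

\begin{lemma}\label{lem:exterior}
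We have $H_*(E,E_i;\Z)=0$ for $i=0,1$.
\end{lemma}

\begin{proof}
The pair $(Z\times I,Z\times\{i\})$ is the union of $(E,E_i)$ and $(\nu A,\nu L_i)$. These meet in a copy of $(\partial\nu L_i\times I,\partial\nu L_i\times\{i\})$. The three pairs other than $(E,E_i)$ have trivial homology, so the Mayer--Vietoris sequence gives the result.
\end{proof}

For disjoint null-homologous knots $C,C'\subset Z$, the \emph{linking number} $\lk(C,C')$ is the intersection number of $C'$ with a $2$--chain bounded by $C$. Equivalently, it is the unique integer with
\begin{equation}\label{eq:lk}
[C']=\lk(C,C')\,[\mu_C]\in H_1(Z\sm C;\Z),
\end{equation}
where $\mu_C$ is the meridian of $C$. It is symmetric, and is unchanged by homotopies that keep $C$ and $C'$ disjoint. It increases by one under a \emph{positive crossing change} between $C$ and $C'$, that is, a change from a negative to a positive crossing.

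\begin{definition}
Let $c\subset Z$ be an oriented arc or circle through the basepoint, and let $g\in\pi_1(Z)$. Choose an embedded arc $\delta$ that meets $c$ exactly in its endpoints, which are close to the basepoint, and that represents $g$ when closed up by the short segment of $c$ between them. The \emph{finger move along $g$} is the homotopy of $c$ that pushes a small piece of $c$ along $\delta$, and through $c$ at the far end of $\delta$.
\end{definition}

A finger move involves exactly one crossing change. Putting a half twist in the finger reverses its sign, and we always choose it to be positive.

\begin{lemma}\label{lem:finger}
Consider the regular cover of $Z$ given by an epimorphism $\phi\colon\pi_1(Z)\to G$, and suppose that $c$ has a based lift $\wti c$. A finger move along $g$ lifts to a homotopy of the curves $h\wti c$, for $h\in G$. Its crossing changes are positive, and there is one for each $h\in G$, between $h\wti c$ and $h\phi(g)\wti c$.
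\end{lemma}

\begin{proof}
The lift of $\delta$ that starts on $h\wti c$ ends on $h\phi(g)\wti c$, and the covering map preserves orientations.
\end{proof}

\section{An almost-concordance invariant}\label{sec:invariant}

Write $TH$ for the torsion subgroup of an abelian group $H$. For a closed oriented $3$--manifold $M$, possibly disconnected, put
\[ t(M):=|TH_1(M;\Z)|. \]
If $M$ is the double branched cover of a knot in $S^3$, this is the determinant of the knot. The next lemma is classical. We include the proof because our manifolds need not be rational homology spheres.

\begin{lemma}\label{lem:square}
Let $V$ be a compact oriented $4$--manifold such that $H_2(\partial V;\Q)\to H_2(V;\Q)$ is onto. Then $t(\partial V)$ is a square.
\end{lemma}

\begin{proof}
Use integer coefficients. By hypothesis, the image of $H_2(V)$ in $H_2(V,\partial V)$ is torsion. So an element of $H_2(V,\partial V)$ whose boundary is torsion is itself torsion. Hence the sequence of the pair restricts to an exact sequence
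\[ TH_2(V,\partial V)\xrightarrow{\ \partial\ } TH_1(\partial V)\xrightarrow{\ i\ } TH_1(V), \]
and $t(\partial V)=|\im\partial|\cdot|\im i|$. Poincar\'e--Lefschetz duality identifies $\partial$, up to sign, with the restriction $TH^2(V)\to TH^2(\partial V)$. By the universal coefficient theorem, this restriction is $\Hom(i,\Q/\Z)$. Dual homomorphisms of finite abelian groups have images of the same order, so $t(\partial V)=|\im i|^2$.
\end{proof}

Fix a connected covering space $p\colon N\to Y$ of finite \emph{even} degree $d$. For Theorem~\ref{thm:even} we will take $d=2$. The double covers of $N$ branched over a link $L$ correspond to the classes in $H^1(N\sm L;\Z/2)$ that are non-zero on every meridian of $L$. In particular there are only finitely many.

\begin{definition}
For a knot $K\subset Y$, let $P(K)$ be the finite set of primes that occur with odd exponent in $t(M)$, for at least one double cover $M\to N$ branched over $p^{-1}(K)$.
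\end{definition}

\begin{proposition}\label{prop:invariant}
Almost-concordant knots have the same set $P(K)$.
\end{proposition}

\begin{proof}
First suppose that $K_0$ and $K_1$ are concordant. The concordance lifts to a concordance $A\subset N\times I$ between the links $L_i=p^{-1}(K_i)$. Let $M_0\to N$ be a double cover branched over $L_0$. By Lemma~\ref{lem:exterior}, the underlying double cover $\wh E_0\to E_0$ extends to a double cover $\wh E\to E$. The manifold $M_0$ is obtained from $\wh E_0$ by attaching solid tori. Attach the product of these solid tori with $I$ to $\wh E$. This gives a double cover $V\to N\times I$ branched over $A$. Its boundary consists of $M_0$ and a double cover $M_1\to N$ branched over $L_1$.

The transfer exact sequence
\[ H_k(E,E_0;\Z/2)\to H_k(\wh E,\wh E_0;\Z/2)\to H_k(E,E_0;\Z/2) \]
and Lemma~\ref{lem:exterior} show that $H_*(\wh E,\wh E_0;\Z/2)=0$. The Mayer--Vietoris sequence then gives $H_*(V,M_0;\Z/2)=0$. The integral homology of $(V,M_0)$ is finitely generated, so $H_*(V,M_0;\Q)=0$ as well. By Lemma~\ref{lem:square}, the number $t(M_0)\,t(M_1)$ is a square. Therefore $P(K_0)\subset P(K_1)$, and equality follows by symmetry.

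Next consider $K\# J$. Its preimage is obtained from $p^{-1}(K)$ by tying $J$ in each of $d$ disjoint balls. A ball has exactly one double cover branched over a given properly embedded arc. So the double covers of $N$ branched over $p^{-1}(K\#J)$ are the connected sums of those branched over $p^{-1}(K)$ with $d$ copies of $\Sigma(J)$, the double branched cover of $J\subset S^3$. This multiplies $t$ by $t(\Sigma(J))^d$, which is a square since $d$ is even. Hence $P(K\#J)=P(K)$.
\end{proof}

\section{Changing the almost-concordance class using tangles}\label{sec:tangles}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $K$ be a knot representing $x$. Choose an epimorphism $\psi\colon\pi_1(Y)\to\Z/2$, and let $p\colon N\to Y$ be the associated double cover. The knot $K$ bounds a $2$--chain modulo $2$. Intersection with this chain defines a homomorphism $\chi\colon\pi_1(Y\sm K)\to\Z/2$ that is non-zero on the meridian, and hence a double cover of $Y$ branched over $K$. Pull this back along $p$ to obtain a double cover $M\to N$ branched over $p^{-1}(K)$.

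The manifold $M$ has two commuting orientation-preserving involutions: the covering involution $\tau$ of $M\to N$, and a free involution $\sigma$ coming from $N\to Y$. Away from $K$, the map $M\to Y$ is the regular cover given by
\[ \phi=(\chi,\psi)\colon\pi_1(Y\sm K)\to\langle\tau\rangle\times\langle\sigma\rangle. \]
This homomorphism is onto, because the meridian maps to $\tau$ and $\pi_1(Y\sm K)\to\pi_1(Y)$ is onto.

Let $\gamma\subset Y$ be an oriented arc that meets $K$ exactly in its endpoints, and let $\wti\gamma\subset M$ be a lift. Since $\tau$ fixes the preimage of $K$, the preimage of $\gamma$ consists of two disjoint circles,
\[ C=\wti\gamma-\tau\wti\gamma \qquad\text{and}\qquad \sigma C=\sigma\wti\gamma-\sigma\tau\wti\gamma. \]

\begin{claim}
We may choose $\gamma$ so that $C$ and $\sigma C$ are null-homologous and $\lk(C,\sigma C)=4$.
\end{claim}

Start with $\gamma$ inside a small ball that meets $K$ in an unknotted arc. The preimage of this ball is a pair of disjoint balls, one containing $C$ and the other $\sigma C$. So both circles are null-homologous, and their linking number is zero. Now perform a finger move on $\gamma$ in $Y\sm K$, along an element $g$ with $\phi(g)=\sigma$. This changes $C$ and $\sigma C$ by a homotopy. By Lemma~\ref{lem:finger} there are four positive crossing changes: two between $\wti\gamma$ and $\sigma\wti\gamma$, and two between $\tau\wti\gamma$ and $\sigma\tau\wti\gamma$. Reversing both strands of a crossing preserves its sign, so each of the four increases $\lk(C,\sigma C)$ by one. This proves the claim.

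\begin{claim}
For each odd integer $a$ there is a knot $K_a$ representing $x$ such that the manifold $M_a$, obtained from $M$ by $a/2$ surgery on both $C$ and $\sigma C$, is a double cover of $N$ branched over $p^{-1}(K_a)$.
\end{claim}

Let $B$ be a regular neighbourhood of $\gamma$. It meets $K$ in a trivial tangle $S$, made of one short arc through each end of $\gamma$. The preimage of $B$ in $M$ consists of solid tori $U$ and $\sigma U$, with cores $C$ and $\sigma C$. On $U\cong S^1\times D^2$, the involution $\tau$ is complex conjugation in both factors. So we can identify $\partial U$ with $\R^2/\Z^2$ in such a way that $\tau=-1$. After a linear change of coordinates, $(1,0)$ is the meridian $m$ of $C$, and $(0,1)$ is the longitude $l$ with $\lk(C,l)=0$. The matrix
\[ F=\begin{pmatrix} a & (a^2-1)/2\\ 2 & a\end{pmatrix} \]
has determinant one and is the identity modulo $2$. Thus it defines a homeomorphism of $\partial U$ that commutes with $\tau$ and fixes each of the four fixed points of $\tau$. It descends to a piecewise linear homeomorphism $f$ of $\partial B$ fixing the four endpoints of $S$. Extend $f$ over $B$ by coning, and put
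\[ K_a:=(K\sm S)\cup f(S). \]
Each arc of $f(S)$ has the same endpoints as the corresponding arc of $S$, and $B$ is contractible. So $K_a$ is a knot homotopic to $K$.

The composite $U\to B\xrightarrow{f}B$ is a double cover branched over $f(S)$. Therefore removing $U$ from $M$ and regluing it by $F$, and doing the same for $\sigma U$ via $\sigma$, gives a double cover of $N$ branched over $p^{-1}(K_a)$. As $F(m)=am+2l$, this is $a/2$ surgery on both curves, and the claim follows.

\begin{claim}
We have $t(M_a)=t(M)\cdot|a^2-64|$.
\end{claim}

Let $X$ be the exterior of $C\cup\sigma C$ in $M$, with meridians $m_1,m_2$ and longitudes $l_1,l_2$ chosen as above. The pair $(M,X)$ gives an exact sequence
\[ \Z m_1\oplus\Z m_2\to H_1(X;\Z)\to H_1(M;\Z)\to 0. \]
Intersection with $2$--chains bounded by $C$ and $\sigma C$ gives a left inverse of the first map. Hence $H_1(X;\Z)\cong H_1(M;\Z)\oplus\Z m_1\oplus\Z m_2$. The longitudes are null-homologous in $M$, so in this splitting $l_1=4m_2$ and $l_2=4m_1$. The surgery kills the classes $am_i+2l_i$, whence
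\[ H_1(M_a;\Z)\cong H_1(M;\Z)\oplus\coker\begin{pmatrix} a&8\\ 8&a\end{pmatrix}. \]
Since $a$ is odd, the determinant $a^2-64$ is non-zero, and the claim follows.

\smallskip
Finally, let $q$ be an odd prime that does not divide $t(M)$, and take $a=q+8$. Then $t(M_a)=t(M)\,q\,(q+16)$ is divisible by $q$ exactly once, so $q\in P(K_a)$. Thus the union of the finite sets $P(K_a)$ is infinite, and infinitely many of these sets are distinct. By Proposition~\ref{prop:invariant}, the knots $K_a$ represent infinitely many almost-concordance classes.

For the last sentence of the theorem, note that if $[x]=2u$ then $x$ is trivial in $H_1(Y;\Z/2)$. If $u$ has infinite order, then $H_1(Y;\Z)$ maps onto $\Z$, so $H^1(Y;\Z/2)\neq0$.
\end{proof}

\section{The null-homotopic class}\label{sec:null}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
A null-homotopic knot $K\subset Y$ lifts to a knot $\wti K$ in the universal cover $\wti Y$, where every knot is null-homologous. Define
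\[ \Lambda(K):=\{\lk(\wti K,g\wti K)\mid 1\neq g\in\pi_1(Y)\}\subset\Z. \]
This set is independent of the lift, since $\lk(h\wti K,gh\wti K)=\lk(\wti K,h^{-1}gh\wti K)$.

\begin{claim}
The set $\Lambda(K)$ is an almost-concordance invariant.
\end{claim}

Local knotting is a homotopy inside a ball that meets $K$ in a single arc. It keeps distinct lifts of $K$ disjoint, so it preserves $\Lambda(K)$. A concordance from $K_0$ to $K_1$ lifts to a concordance $A\subset\wti Y\times I$ from $\wti K_0$ to $\wti K_1$. For $g\neq1$, the annulus $gA$ lies in the exterior $E$ of $A$. So $g\wti K_0$ and $g\wti K_1$ are homologous in $E$, as are the meridians of $\wti K_0$ and $\wti K_1$. Lemma~\ref{lem:exterior} and equation \eqref{eq:lk} now give $\lk(\wti K_0,g\wti K_0)=\lk(\wti K_1,g\wti K_1)$, which proves the claim.

By the Poincar\'e conjecture, a simply connected closed $3$--manifold is homeomorphic to $S^3$ \cite{MT}. So we may pick $g\neq1$ in $\pi_1(Y)$. Start with an unknot in a ball, whose lifts have pairwise linking numbers zero. Let $K_n$ be the null-homotopic knot obtained from it by $n\geq1$ finger moves along $g$. By Lemma~\ref{lem:finger}, each move increases $\lk(\wti K,g\wti K)$ and $\lk(\wti K,g^{-1}\wti K)$ by one if $g^2\neq1$, and by two if $g^2=1$. It leaves $\lk(\wti K,h\wti K)$ unchanged for all other $h\neq 1$. So the largest element of $\Lambda(K_n)$ is $n$ in the first case and $2n$ in the second. No two of the $K_n$ are almost-concordant.
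\end{proof}

\section{Covers of higher degree}\label{sec:higher}

The material in this section is not needed for the two main theorems.

\begin{proposition}\label{prop:higher}
Suppose that $\pi_1(Y)$ has a finite quotient $G$ of even order $d$, and that $x$ is trivial in $H_1(Y;\Z/2)$. Then $x$ contains infinitely many almost-concordance classes.
\end{proposition}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:even}, with $N\to Y$ the cover with deck group $G$. Now $\phi$ maps onto $\langle\tau\rangle\times G$, and the preimage of $\gamma$ consists of $d$ circles $hC$, for $h\in G$. For each $k\neq1$ in $G$, perform one finger move on $\gamma$ along an element of $\phi^{-1}(k)$. By Lemma~\ref{lem:finger}, this move makes two positive crossing changes between $hC$ and $hkC$ for each $h$. Two distinct circles $hC$ and $h'C$ therefore undergo two crossing changes for the pair $(h,k)=(h,h^{-1}h')$, and two more with the roles of $h$ and $h'$ exchanged. So all pairwise linking numbers are $4$.

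Define $K_a$ as before, so that $M_a$ is obtained by $a/2$ surgery on all $d$ circles. Then $H_1(M_a;\Z)$ is the sum of $H_1(M;\Z)$ and the cokernel of the $d\times d$ matrix with $a$ on the diagonal and $8$ elsewhere. For $a=q+8$, this matrix has determinant $q^{d-1}(q+8d)$. Since $d-1$ is odd, every prime $q$ not dividing $d\cdot t(M)$ lies in $P(K_{q+8})$. We conclude as before.
\end{proof}

\begin{corollary}
If $Y\neq S^3$ is an integral homology sphere, then every $x\in[S^1,Y]$ contains infinitely many almost-concordance classes.
\end{corollary}

\begin{proof}
The group $\pi_1(Y)$ is perfect and non-trivial. Fundamental groups of compact $3$--manifolds are residually finite \cite{AFW}, so $\pi_1(Y)$ has a non-trivial perfect finite quotient. This has even order, because finite groups of odd order are solvable \cite{FT}. As $H_1(Y;\Z/2)=0$, Proposition~\ref{prop:higher} applies.
\end{proof}

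\begin{remark}
The hypothesis on $x$ in Theorem~\ref{thm:even} cannot be dropped. By the concordance light bulb theorem \cite{FNOP,Yil,DNPR}, every knot $K\subset S^1\times S^2$ that is homotopic to $K'=S^1\times\{\pt\}$ is concordant to $K'$. This follows from Norman's trick \cite{Nor}, as we now recall.

The track of a generic homotopy from $K$ to $K'$ is an immersed annulus with transverse double points $z_1,\dots,z_r$. We may assume that it equals $K'\times[\frac12,1]$ over $[\frac12,1]$. For distinct $s_i\in(\frac12,1)$, the spheres $\{\pt\}\times S^2\times\{s_i\}$ are disjoint, and each meets the annulus transversely in one point $w_i$. In the domain of the annulus, choose disjoint arcs from one preimage of each $z_i$ to $w_i$, avoiding the other preimages of the double points. Tube the other sheet at $z_i$ into the $i$th sphere, using the normal circle bundle of the annulus over the $i$th arc. The result is an embedded annulus from $K$ to $K'$.
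\end{remark}

\end{document}
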